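\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kdim}{Kdim}
\newcommand{\fg}{\mathrm{mod}_A}

\title{$\mathcal{PGF}$ versus $\mathcal{GP}$ over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a right Noetherian algebra over a commutative ring $S$, generated by fewer than $\aleph_\omega$ elements. We show that $\mathcal{PGF}(A)=\mathcal{GP}(A)$ if every fibre of $A$ over $\operatorname{Spec}S$ has finite Krull dimension. The condition on the fibres is sharp, and the equality fails for Noetherian rings in general: we construct a left and right Noetherian ring of Krull dimension $\omega$ with a Gorenstein projective module that is not Gorenstein flat.
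\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a ring with identity. Modules are left modules unless stated otherwise. Consider an acyclic complex $\mathbf P$ of projective $R$-modules. Its cycles are called \emph{Gorenstein projective} when $\Hom_R(\mathbf P,-)$ takes projective modules to acyclic complexes. They are called \emph{projectively coresolved Gorenstein flat} when $-\otimes_R\mathbf P$ takes injective right modules to acyclic complexes. Allowing flat terms in the second definition gives the \emph{Gorenstein flat} modules. These classes are written $\mathcal{GP}(R)$, $\mathcal{PGF}(R)$ and $\mathcal{GF}(R)$, in this order.

\medskip

The classes $\mathcal{GP}$ and $\mathcal{GF}$ come from \cite{EJ,EJT}, and Holm asked whether the first is always contained in the second; see \cite[Remark~4.5]{DLM}. The class $\mathcal{PGF}$ is due to \v{S}aroch and \v{S}\v{t}ov\'{i}\v{c}ek, who showed that it lies in $\mathcal{GP}\cap\mathcal{GF}$ and is special precovering \cite[Theorems~4.4 and~4.9]{SS}. Holm's question has a positive answer for $R$ exactly when $\mathcal{PGF}(R)=\mathcal{GP}(R)$ \cite{Iacob}. Zhang answered it negatively with a commutative coherent ring \cite{Zhang}. That ring is not Noetherian, and to our knowledge the Noetherian case has remained open.

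\medskip

Positive answers are known under various finiteness conditions. In 2004, Holm treated right coherent rings with finite left finitistic projective dimension \cite[Proposition~3.4]{Holm}. For commutative rings, see the work of Murfet and Salarian from 2011 \cite{MS} and of Christensen and Kato from 2018 \cite{CK}. In 2020, Iacob treated rings whose injective right modules have finite flat dimension \cite{Iacob}. In 2026, Hua, Li and Zhang proved the equality for every algebra which is a finite module over a commutative Noetherian ring, with no bound on the Krull dimension \cite{HLZ}.

\medskip

In this paper we extend the last result beyond module-finite algebras, and we show that it does not extend to all Noetherian rings. Krull dimension means right Krull dimension in the sense of Gabriel and Rentschler. The \emph{fibres} of an $S$-algebra $A$ are the rings $A\otimes_S\kappa(\mathfrak p)$, where $\kappa(\mathfrak p)$ is the residue field of $\mathfrak p\in\operatorname{Spec}S$.

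\begin{theoremA}
Let $S$ be a commutative ring and $A$ be a right Noetherian $S$-algebra generated by fewer than $\aleph_\omega$ elements. Assume that each fibre of $A$ has finite Krull dimension. For an acyclic complex $\mathbf P$ of projective $A$-modules, the following are equivalent.

$(1)$ \ $\Hom_A(\mathbf P,Q)$ is acyclic for every projective $A$-module $Q$.

$(2)$ \ $J\otimes_A\mathbf P$ is acyclic for every injective right $A$-module $J$.

Consequently, $\mathcal{PGF}(A)=\mathcal{GP}(A)$.
\end{theoremA}

A module-finite algebra has Artinian fibres, so Theorem~A contains the theorem of \cite{HLZ}. It also applies to Weyl algebras, enveloping algebras, polycyclic group algebras and affine Noetherian PI algebras over any commutative Noetherian ring (Corollary~\ref{cor_examples}).

\begin{theoremB}
Let $k$ be a field with $|k|\geq\aleph_\omega$. There is a $k$-algebra $R$ of countable dimension with the following property. For every finitely generated commutative $k$-algebra $\Lambda$ which is not Gorenstein, the ring $A=R\otimes_k\Lambda$ is left and right Noetherian, and
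\[
\mathcal{GP}(A)\not\subseteq\mathcal{GF}(A),\qquad \mathcal{PGF}(A)\subsetneq\mathcal{GP}(A).
\]
For $\Lambda=k[t^3,t^4,t^5]$ the ring $A$ is a domain. For $\Lambda=k[u,v]/(u,v)^2$ it has Krull dimension $\omega$.
\end{theoremB}

Thus ``finite'' in Theorem~A cannot be weakened to ``at most $\omega$'', even when $S$ is a field. We do not know whether the bound on the number of generators can be removed.

From \cite{HLZ} we take the idea of testing $\mathbf P$ against \v{C}ech complexes with Artinian cohomology. The dualizing complexes used there are not available to us, and we replace them by an induction on the Krull dimension of a fibre. In Theorem~B, the passage from $R$ to $R\otimes_k\Lambda$ follows \cite{Zhang}. The main new ingredient is the Noetherian ring $R$, a quantum torus of infinite rank.

The implication $(2)\Rightarrow(1)$ holds over any ring. More precisely, $(2)$ implies that $\Hom_A(\mathbf P,F)$ is acyclic for every flat module $F$ \cite[Theorem~4.4]{SS}. So only $(1)\Rightarrow(2)$ needs proof.

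\section{Proof of Theorem A}

In this section $A$ is right Noetherian and $\mathbf P$ is a complex of projective modules satisfying $(1)$. Complexes are indexed cohomologically. Tensor products are totalized by sums, and $\Hom$ by products. Write $N^+=\Hom_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$, and let $\fg$ be the category of finitely generated right $A$-modules.

We put $\Kdim 0=-1$. A module is \emph{$j$-critical} if it has Krull dimension $j\geq 0$ and its proper quotients have smaller Krull dimension. Its nonzero submodules are then $j$-critical too. Each module in $\fg$ has a finite filtration with critical factors \cite[\S6.2]{MR}.

\begin{fact}\label{fact}
We use the following known results.

(a) For any complex $\mathbf Y$ of projective modules, $\Hom(\mathbf Y,-)$ preserves quasi-isomorphisms of bounded complexes. Hence $\Hom_A(\mathbf P,B)$ is acyclic for every bounded complex $B$ of finite projective dimension.

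(b) Let $\mathbf F$ be a complex of flat modules over any ring, with $M\otimes\mathbf F$ acyclic for every finitely presented right module $M$. Then $\Hom(\mathbf Y,\mathbf F)$ is acyclic for every complex $\mathbf Y$ of projective modules \cite[Theorem~8.6]{Neeman}. If $\mathbf F$ has projective terms, it is therefore contractible.

(c) For $p>0$, the functor $\varprojlim^p$ vanishes on inverse systems of Artinian modules over a directed set \cite[\S7]{Jensen}.

(d) The assignment $N\mapsto -\otimes_AN$ is a fully faithful functor from $A$-modules to additive functors $\fg\to\mathrm{Ab}$. It takes pure-injective envelopes to injective envelopes \cite{GJ}, \cite[\S12.1]{Prest}.
\end{fact}

Say that a flat module $F$ has \emph{level $j$} if $M\otimes_AF=0$ for all $M\in\fg$ with $\Kdim M<j$. Part (c) of the next lemma goes back to Gruson and Jensen \cite{GJ}.

\begin{lemma}\label{lem_flat}
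Let $F$ be a flat module of level $j\geq0$.

{\rm(a)} If $F$ is pure-injective, then $M\otimes_AF$ has finite length over $\End_A(F)$ for each $M\in\fg$ with $\Kdim M\leq j$.

{\rm(b)} If $F'$ is the pure-injective envelope of $F$, then $F'/F$ is flat of level $j+1$.

{\rm(c)} If $\Kdim A=d<\infty$, then every flat $A$-module has projective dimension at most $d$.
\end{lemma}

\begin{proof}
Let $C\in\fg$ be $j$-critical and $0\neq x\in C\otimes_AF$. For any map $g\colon C\to M$ in $\fg$,
\begin{equation}\label{eq_critical}
(g\otimes1)x\neq0\quad\Longleftrightarrow\quad g\text{ is injective}.
\end{equation}
Indeed, $F$ is flat, and the image of a non-injective $g$ has Krull dimension less than $j$.

(a) By \eqref{eq_critical}, all nonzero elements of $C\otimes_AF$ define morphisms $\Hom_A(C,-)\to-\otimes_AF$ with the same kernel. By Fact~\ref{fact}(d), any one of these elements is carried to any other by an endomorphism of $F$. So $C\otimes_AF$ is zero or simple over $\End_A(F)$. Now filter $M$ with critical factors.

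(b) The module $F^{++}$ is flat, and $M\otimes_AF^{++}\cong(M\otimes_AF)^{++}$ for $M\in\fg$. Hence its summand $F'$ and the pure quotient $F'/F$ are flat of level $j$. Let $0\neq x\in C\otimes_AF'$. Since $-\otimes_AF$ is essential in $-\otimes_AF'$, there is $g\colon C\to M$ with $0\neq(g\otimes1)x\in M\otimes_AF$. By \eqref{eq_critical} for $F'$, the map $g$ is injective. So is $g\otimes1_{F'/F}$, and it kills the image of $x$ in $C\otimes_AF'/F$. Thus $C\otimes_AF'/F=0$ for every $j$-critical $C$.

(c) Every flat module has level $0$, and only the zero module has level $d+1$. By (b), each flat module has a coresolution of length $d$ by pure-injective modules. Hence $\Ext_A^{d+1}(G,G')=0$ for all flat $G$ and $G'$. Take for $G'$ the $(d+1)$-st syzygy of $G$.
\end{proof}

Fix central elements $a_1,\dots,a_n$ of $A$ and let $I$ be the ideal they generate. Let $Z=\mathbb Z[t_1,\dots,t_n]$ act on $A$-modules by $t_i\mapsto a_i$. Consider the Koszul and \v{C}ech complexes
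\[
K_m=\bigotimes_{i=1}^n[Z\xrightarrow{\,t_i^m\,}Z],\qquad
\check C=\bigotimes_{i=1}^n[Z\longrightarrow Z_{t_i}]=\varinjlim_mK_m,
\]
placed in degrees $0,\dots,n$.

\begin{lemma}\label{lem_cech}
If $d=\Kdim A/I$ is finite, then $\Hom_A(\mathbf P,\check C\otimes_ZF)$ is acyclic for every flat $A$-module $F$.
\end{lemma}

\begin{proof}
If $IN=0$, then $\Ext^p_A(F,N)\cong\Ext^p_{A/I}(F/IF,N)=0$ for $p>d$, by Lemma~\ref{lem_flat}(c). The vanishing extends to modules killed by a power of $I$. For arbitrary $N$, the cohomology of $\Hom_Z(K_m,N)$ is killed by a power of $I$ and lies in degrees $\leq0$. Therefore
\[
\Ext^p_A(K_m\otimes_ZF,N)\cong\Ext^p_A(F,\Hom_Z(K_m,N))=0\qquad(p>d).
\]
The Milnor sequence gives $\Ext_A^p(\check C\otimes_ZF,N)=0$ for $p>d+1$. Thus $\check C\otimes_ZF$ has finite projective dimension, and Fact~\ref{fact}(a) applies.
\end{proof}

The next lemma is a form of Melkersson's criterion \cite{Melkersson}, over a ring that need not be commutative or Noetherian.

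\begin{lemma}\label{lem_artinian}
Let $\Gamma$ be a $Z$-algebra and $N$ a $\Gamma$-module. If the cohomology of $K_1\otimes_ZN$ is Artinian, then so is that of $\check C\otimes_ZN$.
\end{lemma}

\begin{proof}
First let $t\in Z$ act locally nilpotently on a $\Gamma$-module $H$, and write $H[t]$ for its kernel. We claim that $H$ is Artinian if $H[t]$ is. Given submodules $L_1\supseteq L_2\supseteq\cdots$ of $H$, put $L_{m,r}=t^r(L_m\cap H[t^{r+1}])\subseteq H[t]$. These modules decrease in both $m$ and $r$. So there is $m_0$ with $L_{m,r}=L_{m_0,r}$ for all $m\geq m_0$ and all $r$. Induction on $r$ gives $L_m\cap H[t^r]=L_{m_0}\cap H[t^r]$, whence $L_m=L_{m_0}$.

Now let $W_r=\bigotimes_{i\leq r}[Z\xrightarrow{t_i}Z]\otimes_Z\check C\otimes_ZN$. Both $K_1$ and $\check C$ become contractible when some $t_i$ is inverted. Hence $W_n$ is quasi-isomorphic to $K_1\otimes_ZN$, and $t_r$ acts locally nilpotently on $H^p(W_{r-1})$. Moreover $H^p(W_{r-1})[t_r]$ is a quotient of $H^p(W_r)$. By the claim and descending induction on $r$, the cohomology of $W_0$ is Artinian.
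\end{proof}

After adding a contractible complex, we may assume that each term of $\mathbf P$ is free with a fixed basis. Let $(\mathbf P_\alpha)$ be the directed family of subcomplexes spanned, in each degree, by finitely many basis elements. Its union is $\mathbf P$. The duals
\[
X_\alpha=\Hom_A(\mathbf P_\alpha,A)
\]
form an inverse system of complexes in $\fg$. For a bounded complex $B$ we have $X_\alpha\otimes_AB\cong\Hom_A(\mathbf P_\alpha,B)$.

Let $\mathcal S$ be a class of modules closed under submodules, quotients and extensions. An inverse system $(N_\alpha)$ is \emph{eventually in $\mathcal S$} if for each $\alpha$ there is $\beta\geq\alpha$ such that the image of $N_\beta\to N_\alpha$ lies in $\mathcal S$. This property passes to subsystems, quotients and extensions. For $\mathcal S=0$ the system is called \emph{pro-zero}. All derived limits of a pro-zero system vanish, since they depend only on the associated pro-object \cite[\S15]{Mardesic}.

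\begin{lemma}\label{lem_prozero}
Let $B$ be a bounded complex of $A$-modules on which a ring $\Gamma$ acts by chain endomorphisms. Suppose that $\Hom_A(\mathbf P,B)$ is acyclic, and that for every $q$ the system $N^q_\alpha=H^q(X_\alpha\otimes_AB)$ is eventually Artinian over $\Gamma$. Then all these systems are pro-zero.
\end{lemma}

\begin{proof}
The images of $N^q_\beta\to N^q_\alpha$ stabilize at an Artinian module $\overline N{}^q_\alpha$. The system $\overline N{}^q$ has surjective transition maps, and $N^q/\overline N{}^q$ is pro-zero. By Fact~\ref{fact}(c), $\varprojlim^pN^q=0$ for $p>0$. The same fact, applied to the kernels of $\overline N{}^q_\beta\to\overline N{}^q_\alpha$, shows that $\varprojlim N^q$ maps onto each $\overline N{}^q_\alpha$. So it suffices to prove $\varprojlim N^q=0$.

Let $\mathbf H$ be the direct sum totalization of the bar complex
\[
\cdots\longrightarrow\bigoplus_{\alpha_0\leq\alpha_1}\mathbf P_{\alpha_0}\longrightarrow\bigoplus_{\alpha_0}\mathbf P_{\alpha_0}.
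\]
Directed colimits are exact, so $M\otimes_A\mathbf H\to M\otimes_A\mathbf P$ is a quasi-isomorphism for every right module $M$. By Fact~\ref{fact}(b), $\mathbf H\to\mathbf P$ is a homotopy equivalence. Hence $\Hom_A(\mathbf H,B)$ is acyclic. It is the product totalization of the double complex
\[
U^{p,q}=\prod_{\alpha_0\leq\dots\leq\alpha_p}(X_{\alpha_0}\otimes_AB)^q,
\]
which has $E_2^{p,q}=\varprojlim^pN^q$. Represent an element of $\varprojlim N^q$ by $x_0\in U^{0,q}$. We extend $x_0$ to a total cocycle $(x_0,x_1,\dots)$ with $x_p\in U^{p,q-p}$. The component $x_1$ exists because the class of $x_0$ lies in $E_2^{0,q}$. For $p\geq2$, the obstruction to choosing $x_p$ lies in $E_2^{p,q-p+1}=0$, and removing it changes only $x_{p-1}$. The resulting cocycle is a coboundary, so the class of $x_0$ is zero.
\end{proof}

\begin{proposition}\label{prop_key}
Suppose that $d=\Kdim A/I$ is finite. Let $C\in\fg$ satisfy $\bigcap_mCI^m=0$, and let $J$ be its injective envelope. Then $J\otimes_A\mathbf P$ is acyclic.
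\end{proposition}

\begin{proof}
\noindent\textbf{Step 1.}
For $j\geq-1$, put
\[
\mathcal T_j=\{M\in\fg\mid\Kdim M/MI\leq j\}.
\]
Being centrally generated, $I$ has the Artin--Rees property \cite[\S4.2]{MR}: for $N\subseteq M$ in $\fg$, we have $N\cap MI^m\subseteq NI$ for some $m$. Also $\Kdim M/MI^m=\Kdim M/MI$, since each $MI^r/MI^{r+1}$ is a quotient of a finite sum of copies of $M/MI$. Thus $\mathcal T_j$ is closed under submodules. It is clearly closed under quotients and extensions.

We prove the following statement by descending induction on $j$.
\begin{equation*}
\text{For every $q$, the system $(H^q(X_\alpha))$ is eventually in $\mathcal T_j$.}\tag{$*_j$}
\end{equation*}
It holds for $j=d$. In Steps 2--4 we assume $(*_j)$ with $j\geq0$ and deduce $(*_{j-1})$.

\medskip
\noindent\textbf{Step 2.}
Take a set of representatives of the finitely generated $j$-critical right $A/I$-modules, and let $E$ be the direct sum of their injective envelopes over $A$. By the Artin--Rees property, each element of $E$ is killed by a power of $I$. Each nonzero finitely generated submodule of $E$ has Krull dimension at least $j$.

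The module $F=E^+$ is flat and pure-injective, and $M\otimes_AF\cong\Hom_A(M,E)^+$ for $M\in\fg$. So $F$ has level $j$. If $M\in\mathcal T_j\setminus\mathcal T_{j-1}$, then $M/MI$ has a $j$-critical subquotient, and therefore
\begin{equation}\label{eq_detect}
M\otimes_AF\neq0.
\end{equation}

\medskip
\noindent\textbf{Step 3.}
Put $\Gamma=\End_A(F)$ and $B=\check C\otimes_ZF$. Let $M\in\mathcal T_j$. The cohomology modules of $K_1\otimes_ZM$ lie in $\mathcal T_j$ and are killed by $I$, so they have Krull dimension at most $j$. By Lemma~\ref{lem_flat}(a), the cohomology of $K_1\otimes_ZM\otimes_AF$ has finite length over $\Gamma$. By Lemma~\ref{lem_artinian}, each $H^p(M\otimes_AB)$ is Artinian over $\Gamma$.

The terms of $B$ are flat, so there is a natural spectral sequence
\[
H^p(H^q(X_\alpha)\otimes_AB)\Longrightarrow H^{p+q}(X_\alpha\otimes_AB),\qquad 0\leq p\leq n.
\]
By $(*_j)$, the systems on the left are eventually Artinian. Hence so are those on the right. By Lemmas~\ref{lem_cech} and~\ref{lem_prozero}, the systems $(H^q(X_\alpha\otimes_AB))$ are pro-zero.

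\medskip
\noindent\textbf{Step 4.}
We recover $F$ from $B$ by derived completion, as in \cite{GM}. Let $T\to\check C$ be a resolution by a bounded complex of free $Z$-modules. The complex $\Hom_Z(T,N)$ is acyclic whenever some $t_i$ acts invertibly on $N$. The terms of the kernel of $B\to F$ are finite sums of such modules. Also $\check C\otimes_ZE=E$. We obtain quasi-isomorphisms of bounded complexes of $A$-modules
\[
\Hom_Z(T,B)\longrightarrow\Hom_Z(T,F)\cong(T\otimes_ZE)^+\longleftarrow E^+=F.
\]
By Fact~\ref{fact}(a), they give natural isomorphisms
\[
H^q(X_\alpha)\otimes_AF\cong H^q\Hom_Z(T,X_\alpha\otimes_AB).
\]
The complex on the right has a finite filtration whose factors are products of copies of shifts of $X_\alpha\otimes_AB$, with index sets independent of $\alpha$. By Step~3, $(H^q(X_\alpha)\otimes_AF)$ is pro-zero.

Given $q$ and $\alpha$, let $M$ be the image of $H^q(X_\beta)\to H^q(X_\alpha)$. For large $\beta$ we have $M\in\mathcal T_j$, and also $M\otimes_AF=0$ because $F$ is flat. By \eqref{eq_detect}, $M\in\mathcal T_{j-1}$. This proves $(*_{j-1})$.

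\medskip
\noindent\textbf{Step 5.}
Let $M\in\mathcal T_{-1}$ and $f\colon M\to J$. The module $N=f(M)\cap C$ lies in $\mathcal T_{-1}$, so $N=NI\subseteq\bigcap_mCI^m=0$. Hence $f=0$. Now $J\otimes_A\mathbf P_\alpha\cong\Hom_A(X_\alpha,J)$, and $(*_{-1})$ yields
\[
H^{-q}(J\otimes_A\mathbf P)\cong\varinjlim_\alpha\Hom_A(H^q(X_\alpha),J)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $m<\omega$ such that $A$ is generated by at most $\aleph_m$ elements as an $S$-algebra, hence as an $S$-module. Injective right $A$-modules are direct sums of indecomposable ones, so we may take $J$ indecomposable.

Among the nonzero finitely generated submodules of $J$, choose $C$ with maximal annihilator in $A$. Let $\mathfrak p$ be the annihilator of $C$ in $S$. An element of $S$ that kills a nonzero element of $C$ kills a nonzero submodule, so it lies in $\mathfrak p$. Thus $\mathfrak p$ is prime and $C$ is torsion-free over $S/\mathfrak p$.

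Take at most $\aleph_m$ generators of $C$ over $S$, and a maximal subset of them which is linearly independent over $S/\mathfrak p$. Each generator is carried into the span of this subset by an element of $S\setminus\mathfrak p$. These elements generate a multiplicative set $\Sigma$ with $|\Sigma|\leq\aleph_m$. Put
\[
A'=\Sigma^{-1}A,\qquad C'=\Sigma^{-1}C,\qquad \overline S=\Sigma^{-1}(S/\mathfrak p).
\]
Then $C'$ is a nonzero free $\overline S$-module. Since it is Noetherian over $A'$, the domain $\overline S$ is Noetherian.

Choose a prime $\mathfrak q\supseteq\mathfrak p$ such that $\Sigma^{-1}\mathfrak q$ is a maximal ideal of $\Sigma^{-1}S$, and put $I=\mathfrak qA'$. This ideal is generated by finitely many central elements. The ring $A'/I=A\otimes_S\kappa(\mathfrak q)$ has finite Krull dimension. Krull's intersection theorem for $\overline S$ gives $\bigcap_rC'I^r=0$.

A free $A'$-module $L$ is a direct limit of at most $\aleph_m$ free $A$-modules. So it has projective dimension at most $m+1$ over $A$ \cite{Osofsky}, and $\Hom_{A'}(\Sigma^{-1}\mathbf P,L)\cong\Hom_A(\mathbf P,L)$ is acyclic. Thus $\Sigma^{-1}\mathbf P$ satisfies $(1)$ over $A'$.

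Each $s\in\Sigma$ acts injectively on $C$, hence on $J$. It acts bijectively on $J$ because $J$ is an indecomposable injective module. Therefore $J$ is the injective envelope of $C'$ over $A'$. By Proposition~\ref{prop_key}, $J\otimes_A\mathbf P\cong J\otimes_{A'}\Sigma^{-1}\mathbf P$ is acyclic.
\end{proof}

\begin{corollary}\label{cor_examples}
Let $S$ be any commutative Noetherian ring. Then $\mathcal{PGF}(A)=\mathcal{GP}(A)$ in each of the following cases.
\begin{enumerate}
\item $A$ is a right Noetherian PI ring which is finitely generated as an $S$-algebra.
\item $A=S[G]$ for a polycyclic-by-finite group $G$.
\item $A$ is a Weyl algebra over $S$, or the enveloping algebra of a Lie algebra which is finitely generated as an $S$-module.
\end{enumerate}
\end{corollary}

\begin{proof}
These are finitely generated right Noetherian $S$-algebras. Their fibres are algebras of the same kind over fields, which have finite Krull dimension \cite[Chapters~6 and~13]{MR}.
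\end{proof}

\section{Proof of Theorem B}

Fix a field $k$ with $|k|\geq\aleph_\omega$. Let $\Omega=\bigsqcup_{n\geq1}\Omega_n$ with $|\Omega_n|=n$, and call the sets $\Omega_n$ \emph{blocks}. Order $\Omega$ totally. For $i<j$ in different blocks choose $q_{ij}\in k^\times$, in such a way that these countably many elements are multiplicatively independent. Put $q_{ji}=q_{ij}^{-1}$, and put $q_{ij}=1$ when $i$ and $j$ lie in the same block. Define
\[
R=k\langle x_i^{\pm1}\mid i\in\Omega\rangle/(x_ix_j-q_{ij}x_jx_i\mid i,j\in\Omega).
\]
The ordered Laurent monomials form a countable $k$-basis of $R$.

For $Y\subseteq\Omega$, let $R_Y$ be the subalgebra generated by the $x_i^{\pm1}$ with $i\in Y$. It is a directed union of iterated skew Laurent extensions of $k$, so it is a left and right Ore domain. Write $D_Y$ for its division ring of fractions, and $D=D_\Omega$.

Suppose that $C\subseteq R$ is an Ore domain and that $R$ has a $C$-basis of units which normalize $C$. Then $C\setminus\{0\}$ is a left and right Ore set in $R$, as one sees by taking common denominators of coefficients. This applies to $C=R_Y$.

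The next lemma is in the spirit of the results of McConnell and Pettit \cite{MP} and of Brookes \cite{Brookes} on the Krull dimension of quantum tori of finite rank.

\begin{lemma}\label{lem_block}
For each proper left ideal $L$ of $R$ there is $Y\subseteq\Omega$ such that $L\cap R_Y=0$ and $\Omega\setminus Y$ is contained in one block.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose $Y$ maximal with $L\cap R_Y=0$. Suppose that $i,j\notin Y$ lie in different blocks. Localize $R/L$ at $R_Y\setminus\{0\}$, and let $v\neq0$ be the image of $1$. The localization is a left $D_Y$-vector space. On it, $x_i$ and $x_j$ act bijectively and semilinearly with respect to the conjugation automorphisms $\sigma$ and $\tau$ of $D_Y$.

By maximality, $v$ is killed by a nonzero element of $R_{Y\cup\{i\}}$. Multiplying this relation by powers of $x_i$, we see that $V_i=\sum_{a\in\mathbb Z}D_Yx_i^av$ is finite-dimensional. In the same way, $\sum_{b\in\mathbb Z}D_Yx_j^bv$ is spanned by $v,x_jv,\dots,x_j^{s-1}v$ for some $s$. Hence
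\[
V=\sum_{a,b\in\mathbb Z}D_Yx_i^ax_j^bv=\sum_{0\leq b<s}x_j^bV_i
\]
has finite dimension $r\geq1$. It is stable under $x_i^{\pm1}$ and $x_j^{\pm1}$. Write a basis of $V$ as a column $e$, so that $x_ie=Ue$ and $x_je=We$ with $U,W\in\mathrm{GL}_r(D_Y)$. The relation $x_ix_j=q_{ij}x_jx_i$ becomes
\begin{equation}\label{eq_matrix}
\sigma(W)\,U=q_{ij}\,\tau(U)\,W.
\end{equation}

Let $\Theta\subseteq k^\times$ be the subgroup generated by the $q_{ab}$ with $\{a,b\}\neq\{i,j\}$. Give the exponent group $\mathbb Z^{(Y)}$ a total group order. For $0\neq f\in R_Y$, let $\delta(f)\in k^\times/\Theta$ be the class of its leading coefficient. Reordering monomials of $R_Y$, or conjugating them by $x_i$ or $x_j$, only introduces factors from $\Theta$. So $\delta$ is multiplicative, and it extends to a homomorphism $D_Y^\times\to k^\times/\Theta$ with $\delta\sigma=\delta=\delta\tau$.

Composing $\delta$ with the Dieudonn\'e determinant gives a homomorphism $\Delta\colon\mathrm{GL}_r(D_Y)\to k^\times/\Theta$. It is invariant under $\sigma$ and $\tau$, as one checks on elementary and diagonal matrices. Applying $\Delta$ to \eqref{eq_matrix} gives $q_{ij}^r\in\Theta$. This contradicts multiplicative independence.
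\end{proof}

\begin{proposition}\label{prop_noeth}
The domain $R$ is left and right Noetherian, and $\Kdim R\leq\omega$.
\end{proposition}

\begin{proof}
Let $0\neq f\in R$. Choose a finite union $Y_0$ of blocks with $f\in R_{Y_0}$, and put $Y_1=\Omega\setminus Y_0$. The set $Y$ in Lemma~\ref{lem_block} contains $Y_0$ or $Y_1$. So no proper left ideal contains both a nonzero element of $R_{Y_0}$ and a nonzero element of $R_{Y_1}$.

Let $R'$ be the localization of $R$ at $R_{Y_1}\setminus\{0\}$. It is an iterated skew Laurent extension of $D_{Y_1}$ in $|Y_0|$ variables. Hence it is Noetherian, of Krull dimension at most $|Y_0|$ on either side \cite[\S\S1.4, 6.5]{MR}.

We claim that $L=R\cap R'L$ for every left ideal $L$ containing $f$. Let $r\in R\cap R'L$. Then $gr\in L$ for some nonzero $g\in R_{Y_1}$. By the Ore condition, there is also a nonzero $f'\in R_{Y_0}$ with $f'r\in Rf\subseteq L$. The left ideal $\{s\in R\mid sr\in L\}$ contains $g$ and $f'$, so it equals $R$. Thus $r\in L$.

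The poset of left ideals containing $f$ therefore embeds in the poset of left ideals of $R'$. So $R/Rf$ is Noetherian of finite Krull dimension for each $f\neq0$. It follows that $R$ is left Noetherian, of left Krull dimension at most $\omega$. The opposite ring has the same form, with parameters $q_{ij}^{-1}$, and this gives the statements on the right.
\end{proof}

Choose subfields $k_0\subseteq k_1\subseteq\cdots$ of $k$ such that $|k_n|=\aleph_n$ and $k_0$ contains all the $q_{ij}$. Let $C_n=k_n[y_1^{\pm1},\dots,y_n^{\pm1}]$ be the commutative Laurent polynomial ring, and let $Q_n$ be its field of fractions. Vanishing results of the following type for polynomial rings go back to Gruson; see \cite{Thorup}. Similar counting arguments are used for von Neumann regular rings in \cite{DH}.

\begin{lemma}\label{lem_gruson}
$\Ext^p_{C_n}(Q_n,N)=0$ for $p<n$ and every free $C_n$-module $N$.
\end{lemma}

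\begin{proof}
There is nothing to prove for $n=0$. Assume the statement for $n$, and write $y=y_{n+1}$. A free $C_{n+1}$-module has the form $N=C_n\otimes_{k_n}V[y^{\pm1}]$, where $V$ is a $k_{n+1}$-vector space. For a $k_n$-vector space $W$, put
\[
\Phi(W)=\Ext^n_{C_n}(Q_n,C_n\otimes_{k_n}W).
\]
The ring $C'=Q_n\otimes_{C_n}C_{n+1}$ is a localization of $C_{n+1}$. By flat base change, $\Ext^p_{C_{n+1}}(C',N)\cong\Ext^p_{C_n}(Q_n,N)$. This vanishes for $p<n$ and equals $\Phi(V[y^{\pm1}])$ for $p=n$. The change of rings spectral sequence
\[
\Ext^s_{C'}(Q_{n+1},\Ext^p_{C_{n+1}}(C',N))\Longrightarrow\Ext^{s+p}_{C_{n+1}}(Q_{n+1},N)
\]
reduces us to proving that $\Hom_{C'}(Q_{n+1},\Phi(V[y^{\pm1}]))=0$.

Let $c$ lie in the image of such a homomorphism. For each $\lambda\in k_{n+1}^\times$, the element $c$ is divisible by $y-\lambda$. So it is killed by $\Phi(\mathrm{ev}_\lambda)$, where $\mathrm{ev}_\lambda\colon V[y^{\pm1}]\to V$ is evaluation at $\lambda$.

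The $C_n$-module $Q_n$ has a free resolution whose terms have cardinality at most $\aleph_n$. A cocycle representing $c$ therefore takes values in $C_n\otimes_{k_n}W$ for some $k_n$-subspace $W\subseteq V[y^{\pm1}]$ with $|W|\leq\aleph_n$. Thus $c$ is the image of some $c'\in\Phi(W)$.

Each nonzero element of $W$ has finitely many roots, and $|k_{n+1}|>\aleph_n$. So $\mathrm{ev}_\lambda|_W$ is injective for some $\lambda$. It is then a split monomorphism of $k_n$-vector spaces, and $\Phi(\mathrm{ev}_\lambda|_W)$ is injective. Hence $c'=0$ and $c=0$.
\end{proof}

\begin{proposition}\label{prop_ext}
$\Ext^p_R(D,N)=0$ for all $p\geq0$ and every free $R$-module $N$.
\end{proposition}

\begin{proof}
Fix $n>p$, and identify $C_n$ with the $k_n$-subalgebra of $R$ generated by the $x_i^{\pm1}$ with $i\in\Omega_n$. Multiply a basis of $k$ over $k_n$ by the ordered monomials in the other variables. The products form a left and right $C_n$-basis of $R$, consisting of units which normalize $C_n$.

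So the Ore localization $R'$ of $R$ at $C_n\setminus\{0\}$ exists, and $R'\cong R\otimes_{C_n}Q_n$. By Lemma~\ref{lem_gruson},
\[
\Ext^s_R(R',N)\cong\Ext^s_{C_n}(Q_n,N)=0\qquad(s<n).
\]
Since $D$ is an $R'$-module, the change of rings spectral sequence for $R\to R'$ gives $\Ext_R^p(D,N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The ring $A=R\otimes_k\Lambda$ is a quotient of a polynomial ring over $R$ in finitely many central variables. It is left and right Noetherian by Proposition~\ref{prop_noeth}.

The ring $\Lambda$ has a dualizing complex and is not Gorenstein. By \cite[Corollary~5.5]{IK}, there are an acyclic complex $\mathbf Y$ of projective $\Lambda$-modules and a free $\Lambda$-module $L$ such that $\Hom_\Lambda(\mathbf Y,L)$ is not acyclic. Let $\mathbf X\to D$ be a free resolution over $R$, and put
\[
\mathbf P=\mathbf X\otimes_k\mathbf Y.
\]
This is a complex of projective $A$-modules. It is acyclic because $\mathbf Y$ is contractible over $k$. For each $A$-module $N$, adjunction gives
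\begin{equation}\label{eq_adj}
\Hom_A(\mathbf P,N)\cong\Hom_\Lambda(\mathbf Y,\Hom_R(\mathbf X,N)).
\end{equation}

First let $N=R\otimes_kL'$ with $L'$ free over $\Lambda$. The terms of $\Hom_R(\mathbf X,N)$ are products of free $\Lambda$-modules, so they are flat. For a finitely generated $\Lambda$-module $M$, we have
\[
M\otimes_\Lambda\Hom_R(\mathbf X,N)\cong\Hom_R\bigl(\mathbf X,R\otimes_k(M\otimes_\Lambda L')\bigr),
\]
and this complex is acyclic by Proposition~\ref{prop_ext}. By Fact~\ref{fact}(b) and \eqref{eq_adj}, $\Hom_A(\mathbf P,N)$ is acyclic. Every free $A$-module has this form, so all cycles of $\mathbf P$ are Gorenstein projective.

Next let $N=D\otimes_kL$, which is a flat $A$-module. The map $D\otimes_R\mathbf X\to D\otimes_RD=D$ is a quasi-isomorphism of complexes of $D$-vector spaces, hence a homotopy equivalence. So $\Hom_R(\mathbf X,N)\cong\Hom_D(D\otimes_R\mathbf X,N)$ is homotopy equivalent over $\Lambda$ to $N$. Since $L$ is a direct summand of $N$ over $\Lambda$, \eqref{eq_adj} shows that $\Hom_A(\mathbf P,N)$ is not acyclic.

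By \cite[Theorem~4.4]{SS}, there is then an injective right $A$-module $J$ for which $J\otimes_A\mathbf P$ is not acyclic. Hence $\mathrm{Tor}_1^A(J,G)\neq0$ for some cycle $G$ of $\mathbf P$. Thus $G\in\mathcal{GP}(A)\setminus\mathcal{GF}(A)$, and in particular $G\notin\mathcal{PGF}(A)$.

Neither of the two rings $\Lambda$ named in the theorem is Gorenstein. If $\Lambda=k[t^3,t^4,t^5]$, then $A\subseteq R[t]$ is a domain. If $\Lambda=k[u,v]/(u,v)^2$, then $A$ is a finitely generated right $R$-module, so $\Kdim A\leq\omega$. Theorem~A with $S=k$ shows that $\Kdim A$ is not finite.
\end{proof}

\begin{remark}
For $|k|=\aleph_\omega$ the ring $A$ has cardinality $\aleph_\omega$, and no Noetherian counterexample is smaller. Indeed, over a ring of cardinality at most $\aleph_m$, flat modules have projective dimension at most $m+1$ \cite{GJ}. If the ring is right Noetherian and $J$ is an injective right module, then $J^+$ is flat. So $(1)$ forces $(J\otimes\mathbf P)^+\cong\Hom(\mathbf P,J^+)$ to be acyclic.
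\end{remark}

\begin{thebibliography}{99}

\bibitem{Brookes} C.~J.~B. Brookes, \emph{Crossed products and finitely presented groups}, J. Group Theory \textbf{3} (2000), 433--444.

\bibitem{CK} L.~W. Christensen and K.~Kato, \emph{Totally acyclic complexes and locally Gorenstein rings}, J. Algebra Appl. \textbf{17} (2018), 1850039.

\bibitem{DH} G.~Dai and J.~Hu, \emph{Gorenstein and Ding injectivity over coherent rings}, arXiv:2611.29347.

\bibitem{DLM} N.~Ding, Y.~Li and L.~Mao, \emph{Strongly Gorenstein flat modules}, J. Aust. Math. Soc. \textbf{86} (2009), 323--338.

\bibitem{EJ} E.~E. Enochs and O.~M.~G. Jenda, \emph{Gorenstein injective and projective modules}, Math. Z. \textbf{220} (1995), 611--633.

\bibitem{EJT} E.~E. Enochs, O.~M.~G. Jenda and B.~Torrecillas, \emph{Gorenstein flat modules}, Nanjing Daxue Xuebao Shuxue Bannian Kan \textbf{10} (1993), 1--9.

\bibitem{GM} J.~P.~C. Greenlees and J.~P. May, \emph{Derived functors of $I$-adic completion and local homology}, J. Algebra \textbf{149} (1992), 438--453.

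\bibitem{GJ} L.~Gruson and C.~U. Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, Lecture Notes in Math. 867, Springer, 1981, 234--294.

\bibitem{Holm} H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{189} (2004), 167--193.

\bibitem{HLZ} Y.~Hua, S.-J. Li and C.~Zhang, \emph{$\mathcal{PGF}=\mathcal{GP}$ for algebras finite over commutative Noetherian rings}, arXiv:2611.28900.

\bibitem{Iacob} A.~Iacob, \emph{Projectively coresolved Gorenstein flat and Ding projective modules}, Comm. Algebra \textbf{48} (2020), 2883--2893.

\bibitem{IK} S.~Iyengar and H.~Krause, \emph{Acyclicity versus total acyclicity for complexes over noetherian rings}, Doc. Math. \textbf{11} (2006), 207--240.

\bibitem{Jensen} C.~U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. 254, Springer, 1972.

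\bibitem{Mardesic} S.~Marde\v{s}i\'c, \emph{Strong Shape and Homology}, Springer, 2000.

\bibitem{MP} J.~C. McConnell and J.~J. Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) \textbf{38} (1988), 47--55.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{Melkersson} L.~Melkersson, \emph{On asymptotic stability for sets of prime ideals connected with the powers of an ideal}, Math. Proc. Cambridge Philos. Soc. \textbf{107} (1990), 267--271.

\bibitem{MS} D.~Murfet and S.~Salarian, \emph{Totally acyclic complexes over noetherian schemes}, Adv. Math. \textbf{226} (2011), 1096--1133.

\bibitem{Neeman} A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{Osofsky} B.~L. Osofsky, \emph{Upper bounds on homological dimensions}, Nagoya Math. J. \textbf{32} (1968), 315--322.

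\bibitem{Prest} M.~Prest, \emph{Purity, Spectra and Localisation}, Cambridge Univ. Press, 2009.

\bibitem{SS} J.~\v{S}aroch and J.~\v{S}\v{t}ov\'{i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~23.

\bibitem{Thorup} A.~Thorup, \emph{Completeness of the ring of polynomials}, arXiv:1312.5509.

\bibitem{Zhang} C.~Zhang, \emph{Commutative coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$}, arXiv:2608.17748.

\end{thebibliography}
\end{document}
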